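\documentclass[12pt]{article}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\numberwithin{equation}{section}

\begin{document}

\title{The `most classical' states and the least centre-of-mass uncertainty of
Euclidean invariant elementary systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $E(3)$-invariant elementary systems of momentum $P$ and helicity $s$, we
find all the states that saturate the uncertainty relation for two
\emph{arbitrary} linear combinations of the linear and angular momenta, and for
two arbitrary combinations of the linear momentum and the centre-of-mass vector.
No differentiability is assumed. Contrary to an earlier no-go statement, such
states \emph{do} exist for two centre-of-mass components, precisely when
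$|s|\geq1$. For any expectation values and any ratio of the uncertainties they
form a space of dimension $\lfloor|s|\rfloor$, and they are given in closed
form. We also prove that the product of the uncertainties of two orthogonal
centre-of-mass components exceeds $\hbar^2P^2/8$ for integer, and
$\hbar^2P^2/4$ for half-odd-integer $s$. Both constants are optimal for every
$s$, and neither is attained.
\end{abstract}

{\small\textbf{\textit{Keywords:}} intelligent states, Euclidean group,
centre-of-mass, state-independent uncertainty relations}

\section{Introduction}

For a canonically conjugate pair, Gaussian wave packets saturate the uncertainty
relation, realize all expectation values and minimize the product of the
uncertainties \cite{ZFG}. For other algebras of observables these properties
come apart. The saturating (or `intelligent') states are well understood for
$su(2)$ \cite{Ar,Br,Sz1} and for the discrete series of $su(1,1)$
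\cite{BG,Tr,Br}. For the Euclidean algebras, coherent states have been
constructed as eigenvectors of suitable annihilation operators \cite{KR,HM}.

The saturating states of $E(3)$-invariant elementary systems with spin were
studied by Szabados \cite{Sz2}, who called them the `most classical' states. He
considered four kinds of pairs, $(p,J)$, $(J,J)$, $(p,C)$ and $(C,C)$, each
member being a single component of the linear momentum, the angular momentum or
the centre-of-mass vector. He solved the first three cases. In the fourth he
concluded that there is no normalizable, differentiable solution for any spin,
and left open whether states of minimal uncertainty exist instead.

Here we treat arbitrary pairs from the span of $p_i,J_i$ and from the span of
$p_i,C_i$, correct the conclusion in the $(C,C)$ case, and settle the question
of minimal uncertainty that it raised. For self-adjoint $A$, $B$ and a
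normalized $\phi$ in both of their domains, Robertson's relation reads
$\Delta_\phi A\,\Delta_\phi B\geq|{\rm Im}\langle A\phi,B\phi\rangle|$. As in
\cite{Sz2}, we call $\phi$ most classical if
\begin{equation}
(A-\ii\lambda B)\phi=\mu\phi \label{eig}
\end{equation}
for some real $\lambda\neq0$ and complex $\mu$. For non-zero standard deviations
this is equivalent to equality in Robertson's relation. Then
$\mu=\langle A\rangle_\phi-\ii\lambda\langle B\rangle_\phi$ and
$|\lambda|=\Delta_\phi A/\Delta_\phi B$. We allow both signs of $\lambda$.

Our results are the following.
(1) For two elements of $e(3)$, the existence of most classical states is
decided by one complex bilinear invariant. For example, the angular momenta
about two skew lines have none (Proposition \ref{P1}).
(2) For two non-parallel centre-of-mass components, each modified by an
arbitrary smooth function of the momentum, every eigenspace in (\ref{eig}) is
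finite dimensional. Its dimension is given by the helicity and a single integral
along a great circle (Proposition \ref{P2}).
(3) For unmodified components the dimension is $\lfloor|s|\rfloor$. For
$|s|\geq5/2$ there are continuously differentiable solutions, in contradiction
with \cite{Sz2} (Proposition \ref{P3}).
(4) Two centre-of-mass components obey a sharp state-independent uncertainty
relation, whose constant depends on $s$ only through the parity of $2s$
(Proposition \ref{P5}).

Some ingredients are borrowed. The counting in (2) follows the idea of Aharonov
and Casher \cite{AC}. The reduction of the principal series of
$SL(2,\mathbb C)$ to $SU(1,1)$ is classical \cite{ST,CH}; together with
\cite{BG,Tr,Br} it gives another explanation of the existence part of (3). In
the discrete series, a state-independent covariance bound follows from the
commutator, and Hu, Yang and Jing have recently analysed when bounds of this type
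are sharp \cite{HYJ}. That method cannot give (4), because in the continuous
series the expectation value of the commutator may vanish. We use instead the
standard reduction to a ground state problem (see e.g.\ \cite{BKW}). The
operator that arises is of Lam\'e type, as in \cite{KM}.

Section \ref{S2} determines the most classical states, section \ref{S3} contains
the uncertainty relation, and section \ref{S4} discusses the results. An
elementary inequality is proved in the Appendix. The dot product of complex
vectors is \emph{bilinear} throughout.

\section{$E(3)$-invariant elementary systems}\label{S2}

\subsection{The representations and the domains of the observables}\label{S21}

A unitary, irreducible representation of the double cover of $E(3)$ with $P>0$
is labelled by $P$ and the helicity $s\in\frac12\mathbb Z$. Its carrier space
${\cal H}_s$ consists of the square integrable sections of spin weight $s$ over
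the unit sphere ${\cal S}$ of the directions $n=p/P$. We measure angular
momentum in units of $\hbar$ and write the centre-of-mass operator of
\cite{Sz2} as $C_i=\hbar PK_i$. The formulae of \cite[subsection 3.1]{Sz2} become
\begin{equation}
J_i=sn_i-\ii(n\times\nabla)_i,\qquad K_i=\ii(\nabla_i-n_i), \label{JK}
\end{equation}
where $\nabla_i$ are the Cartesian components of the covariant gradient. Let
$(\theta,\varphi)$ be polar coordinates. For $\sigma=\pm1$, in the unitary
trivialization that is regular at the pole $n_3=\sigma$,
\begin{equation}
\nabla=\dd+\ii\sigma s(1-\sigma n_3)\,\dd\varphi,\qquad
J_3=-\ii\partial_\varphi+\sigma s. \label{conn}
\end{equation}
We have $[J_i,K_j]=\ii\varepsilon_{ijk}K_k$ and
$[K_i,K_j]=-\ii\varepsilon_{ijk}J_k$. Indeed, (\ref{JK}) generate the natural
action of the M\"obius group on half-densities of spin weight $s$, which is a
principal series representation of $SL(2,\mathbb C)$. This fixes their
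self-adjoint realizations.

The operators $K_1,K_2,J_3$ generate a subgroup $SU(1,1)$, which preserves each
of the open hemispheres ${\cal S}_\sigma=\{\sigma n_3>0\}$. The smooth sections
with compact support in ${\cal S}_+\cup{\cal S}_-$ form a dense invariant
subspace. Hence they form a core for every real linear combination of these
three generators \cite[Theorem VIII.11]{RS}. Taking adjoints, we see that a
section is in the domain of such a combination precisely when its image,
computed distributionally in each open hemisphere, is square integrable.
\emph{No matching condition arises on the equator.}

On ${\cal S}_\sigma$ we use the trivialization (\ref{conn}) and put
\[
x_a=\frac{n_a}{|n_3|}\quad(a=1,2),\qquad r=|x|,\qquad
x_0=\sqrt{1+r^2}=\frac1{|n_3|},\qquad \tau=\sigma s,\qquad \phi=x_0\psi .
\]
The area element is $\dd^2x/x_0^3$, and the vector field underlying $\nabla_a$
is $x_0\partial_a$. Thus the hemisphere contributes
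$\int_{\mathbb R^2}|\psi|^2\dd^2x/x_0$ to $\|\phi\|^2$, and on $\psi$
\begin{equation}
K_1=\ii x_0\partial_1+\frac{\tau x_2}{1+x_0},\qquad
K_2=\ii x_0\partial_2-\frac{\tau x_1}{1+x_0}. \label{Kx}
\end{equation}
The common domain ${\cal D}$ of $K_1$ and $K_2$ therefore consists of those
$\phi\in{\cal H}_s$ for which $x_0^{1/2}\partial_a\psi\in L_2(\dd^2x)$ on both
hemispheres. It is also the common domain of any two independent real
combinations of $K_1,K_2$. Since $|\partial_\varphi\psi|\leq r|\partial\psi|$,
it is contained in the domain of $J_3$. So ${\cal D}$ is the space of
$C^1$-vectors of the $SU(1,1)$ action. The smooth vectors are dense in this
space in the graph norm, and hence
\begin{equation}
2\,{\rm Im}\langle K_1\phi,K_2\phi\rangle=-\langle\phi,J_3\phi\rangle,
\qquad\phi\in{\cal D}. \label{rob}
\end{equation}

\subsection{The most classical states for arbitrary pairs in the $(p,J)$ system}

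Let $A=\alpha\cdot J+\alpha'\cdot n$ and $B=\beta\cdot J+\beta'\cdot n$ with
real vectors. We assume that $\alpha,\beta$ are not both zero, since otherwise
$A$ and $B$ commute. Then
\[
Z:=A-\ii\lambda B=a\cdot J+c\cdot n,\qquad a=\alpha-\ii\lambda\beta\neq0,\qquad
c=\alpha'-\ii\lambda\beta'.
\]
For $\xi\in\mathbb C^3$, multiplication by $e^{\ii\xi\cdot n}$ is bounded and
invertible, and it preserves the domains of $A$ and $B$. By (\ref{JK}),
\begin{equation}
e^{-\ii\xi\cdot n}(a\cdot J)e^{\ii\xi\cdot n}=a\cdot J+(\xi\times a)\cdot n .
\label{transl}
\end{equation}
The vectors $\xi\times a$ fill the plane $\{v:a\cdot v=0\}$. Therefore, up to
similarity, $Z$ depends on $c$ only through $a\cdot c$. Let $\nu^2=a\cdot a$.

\medskip\noindent$\bullet$ {\bf The case $a\cdot c=0$}

\noindent
Write $c=\xi\times a$. The solutions of (\ref{eig}) are the sections
$e^{-\ii\xi\cdot n}\chi$, where $\chi$ is an eigenvector of $a\cdot J$, and
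these are known \cite{Ar,Br,Sz1}. Each multiplet $j=|s|,|s|+1,\dots$ occurs once
in ${\cal H}_s$. If $\nu\neq0$, then $a\cdot J$ is conjugate to $\nu J_3$ on the
multiplet and has the simple eigenvalues $m\nu$, $m=-j,\dots,j$. If $\nu=0$, it
is conjugate to the raising operator and has a single eigenvector, with
eigenvalue $0$. The general $\chi$ is a sum over $j$ of eigenvectors with the
same eigenvalue, convergent in the graph norms of $A$ and $B$.

\medskip\noindent$\bullet$ {\bf The case $a\cdot c\neq0$, $\nu\neq0$}

\noindent
By (\ref{transl}) we may take $c=\gamma a$ with $\gamma\neq0$. For
$m\in s+\mathbb Z$ put $g_m=m\nu+\gamma\,a\cdot n-\mu$, and let ${\cal E}_m$ be
the space of smooth sections $u$ with $(\bar a\cdot J)u=m\bar\nu u$. Together
these spaces span a dense subspace, because their span contains every multiplet.
On ${\cal E}_m$, the operator $Z^\dagger-\bar\mu$ is multiplication by
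$\bar g_m$. Also, $\bar a\cdot J$ commutes with $\bar a\cdot n$, so
${\cal E}_m$ is stable under multiplication by rational functions of
$\bar a\cdot n$ with no poles on ${\cal S}$.

Choose $M$ such that $g_m$ has no zero on ${\cal S}$ for $|m|>M$, and put
$\Pi=\prod_{|m|\leq M}g_m$. For any $m$ and $u\in{\cal E}_m$, the section
$u'=(\bar\Pi/\bar g_m)u$ lies in ${\cal E}_m$. If $Z\phi=\mu\phi$, then
\[
\langle u,\Pi\phi\rangle=\langle\bar g_mu',\phi\rangle
=\langle(Z^\dagger-\bar\mu)u',\phi\rangle=0 .
\]
Hence $\Pi\phi=0$. Since $\Pi\neq0$ almost everywhere, $\phi=0$.

\medskip\noindent$\bullet$ {\bf The case $a\cdot c\neq0$, $\nu=0$}

\noindent
After a rotation, a rescaling and (\ref{transl}), we have $Z=J_++\gamma n_-$
with $\gamma\neq0$, where $J_+=J_1+\ii J_2$ and $n_\pm=n_1\pm\ii n_2$. In the
trivialization $\sigma=1$,
\[
J_+=L_++s\,e^{\ii\varphi}\tan(\theta/2),\qquad
L_+=e^{\ii\varphi}(\partial_\theta+\ii\cot\theta\,\partial_\varphi).
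\]
Since $L_+n_+=0$, $L_+n_3=-n_+$ and $J_+(1+n_3)^s=0$, the substitution
\[
\phi=(1+n_3)^s\exp\Bigl(-\mu\frac{n_3}{n_+}
+\gamma\frac{n_3-n_3^3/3}{n_+^2}\Bigr)F
\]
turns (\ref{eig}) into $L_+F=0$ on the sphere minus its poles. The $k$th Fourier
coefficient of $F$ in $\varphi$ is then a constant multiple of $\sin^k\theta$ on
the whole interval $0<\theta<\pi$. So $F$ is a holomorphic function of $n_+$ for
$0<|n_+|<1$, and it is the \emph{same} function on the two hemispheres.

Near the pole $n_3=\sigma$ the exponent is $\sigma\Gamma+O(1)$, where
$\Gamma=2\gamma/(3n_+^2)-\mu/n_+$, and $(1+n_3)^s$ is comparable to a power of
$|n_+|$. Square integrability forces both $Fe^{\Gamma}$ and $Fe^{-\Gamma}$ to be
meromorphic at $n_+=0$. If $F$ were not identically zero, their quotient
$e^{2\Gamma}$ would be meromorphic there too, which is impossible for
$\gamma\neq0$. Thus $\phi=0$, and we have proved the following.

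\begin{proposition}\label{P1}
For any $s$, the pair $A=\alpha\cdot J+\alpha'\cdot n$,
$B=\beta\cdot J+\beta'\cdot n$ with $(\alpha,\beta)\neq0$ has most classical
states with parameter $\lambda$ if and only if $a\cdot c=0$, that is,
\[
\alpha\cdot\beta'+\beta\cdot\alpha'=0\quad\hbox{and}\quad
\alpha\cdot\alpha'=\lambda^2\,\beta\cdot\beta' .
\]
The eigenvalues are then $m\sqrt{a\cdot a}$, $m\in s+\mathbb Z$, and the
eigenspaces are the infinite dimensional spaces described above.
\end{proposition}

For $\alpha=\beta'=0$ this is the orthogonality condition of \cite{Sz2}. The
angular momenta about two lines, through the points $X,Y$ in the directions
$\alpha,\beta$, correspond to $\alpha'=(P/\hbar)X\times\alpha$ and
$\beta'=(P/\hbar)Y\times\beta$. The criterion becomes
$(X-Y)\cdot(\alpha\times\beta)=0$, so \emph{the lines must be coplanar}. For the
screw generators $J_1+h_1n_1$ and $J_2+h_2n_2$ it becomes $h_1=\lambda^2h_2$.
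Thus non-zero pitches must have the same sign, and they \emph{fix} the ratio of
the uncertainties.

\subsection{The most classical states for arbitrary pairs in the $(p,C)$ system}

Now let $A=\alpha\cdot K+V_1(n)$ and $B=\beta\cdot K+V_2(n)$, where $V_1,V_2$
are any smooth real functions on ${\cal S}$. Then $A-\ii\lambda B=b\cdot K+V$,
with $b=\alpha-\ii\lambda\beta$ and $V=V_1-\ii\lambda V_2$.

\subsubsection{Non-parallel directions}

Choose the third axis in the direction of $\lambda\,\alpha\times\beta$. Then
$b_3=0$. With $b_\pm=b_1\pm\ii b_2$ and $D=|\lambda||\alpha\times\beta|$ we have
$|b_+|^2-|b_-|^2=4D>0$. Hence
\[
\omega(\varphi):=b_1\sin\varphi-b_2\cos\varphi
=\frac{b_-e^{\ii\varphi}-b_+e^{-\ii\varphi}}{2\ii}
\]
has no zero, and its winding number is $-1$. On each hemisphere,
$w:=b_1x_2-b_2x_1=r\omega$ is a global complex coordinate, in which
$\ii\,b\cdot\partial=2D\,\partial_{\bar w}$. By (\ref{Kx}), equation (\ref{eig})
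is
\begin{equation}
2Dx_0\,\partial_{\bar w}\psi+\Bigl(\frac{\tau w}{1+x_0}+V-\mu\Bigr)\psi=0 .
\label{dbar}
\end{equation}

\medskip\noindent$\bullet$ {\bf The general local solution}

\noindent
First let $V=0$. The coordinate $z=(x_1+\ii x_2)/(1+x_0)$ ranges over the unit
disc. For $K_\pm=K_1\pm\ii K_2$ and holomorphic $E(z)$, (\ref{Kx}) gives
\[
K_-\frac{E}{(1+x_0)^\tau}=\frac{\ii E'}{(1+x_0)^\tau},\qquad
K_+\frac{E}{(1+x_0)^\tau}=-\frac{\ii(z^2E'+2\tau zE)}{(1+x_0)^\tau}.
\]
Since $2b\cdot K=b_+K_-+b_-K_+$, a particular solution is $(1+x_0)^{-\tau}E$,
where
\begin{equation}
E(z)=(1-\eta z^2)^{-\tau}\exp\Bigl(-\frac{2\ii\mu}{b_+}
\int_0^z\frac{\dd z'}{1-\eta z'^2}\Bigr),\qquad\eta=\frac{b_-}{b_+}. \label{E}
\end{equation}
As $|\eta|<1$, this function is holomorphic and non-zero on a neighbourhood of
the \emph{closed} disc, whatever $\mu$ is.

To include $V$ we solve $\ii x_0\,b\cdot\partial G=-V$. Let $V_0(\varphi)$ be
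the restriction of $V$ to the equator, and put
\begin{equation}
\kappa:=\frac1{2\pi}\int_0^{2\pi}\frac{V_0(\varphi)}{\omega(\varphi)}\,
\dd\varphi . \label{kappa}
\end{equation}
Since $\int_0^{2\pi}(\omega'/\omega)\dd\varphi=-2\pi\ii$, there is a
\emph{periodic} function $g$ with $g'=-(\kappa\omega'+\ii V_0)/\omega$. In polar
coordinates $b\cdot\partial=\omega'\partial_r-(\omega/r)\partial_\varphi$, so
$G_0=-\kappa\ln r+g(\varphi)$ satisfies $\ii r\,b\cdot\partial G_0=-V_0$. Cut
off $G_0$ smoothly near $r=0$. The remainder
$R=-V/x_0-\ii\,b\cdot\partial G_0$ is smooth and $O(r^{-2})$, so it lies in
$L_\infty\cap L_{3/2}$. The kernel $1/(\pi w)$ is locally integrable and lies in
$L_3$ at infinity. Its convolution with $R/(2D)$ in the $w$-plane is therefore a
bounded smooth function $G_1$ with $2D\partial_{\bar w}G_1=R$. Thus $G=G_0+G_1$
is a solution, and $G=-\kappa\ln x_0+O(1)$.

By Weyl's lemma, every distributional solution of (\ref{dbar}) is
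\begin{equation}
\psi=f(w)\,(1+x_0)^{-\tau}E(z)\,e^{G},\qquad f\ \hbox{entire}. \label{sol}
\end{equation}

\medskip\noindent$\bullet$ {\bf Normalizability and the domain condition}

\noindent
Put $t=\tau+{\rm Re}\,\kappa$. The squared norm of (\ref{sol}) is comparable to
$\int|f|^2(1+|w|)^{-2t-1}\dd^2w$, and the monomials are orthogonal on every
circle $|w|={\rm const}$. So the norm is finite precisely when $f$ is zero or a
polynomial of degree less than $t-1/2$.

Every such solution has finite uncertainties. To see this, let $\zeta$ be a
smooth compactly supported function that equals $1$ near the origin, and put
$v_L=\zeta(x/L)x_0^{1/2}\psi$ for $L\geq1$. By (\ref{dbar}),
$|\partial_{\bar w}v_L|\leq{\rm const}\,x_0^{-1/2}|\psi|$ uniformly in $L$. For
compactly supported functions, the $L_2(\dd^2x)$ norms of $\partial_wv_L$ and
$\partial_{\bar w}v_L$ are equal. Hence the whole gradient of $v_L$ is bounded
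in $L_2$, and $L\to\infty$ gives $x_0^{1/2}\partial_a\psi\in L_2$. By subsection
\ref{S21}, solutions chosen \emph{independently} on the two hemispheres define
an element of ${\cal D}$ that satisfies (\ref{eig}). This proves the following.

\begin{proposition}\label{P2}
Let $\alpha\times\beta\neq0$. For every real $\lambda\neq0$ and every
$\mu\in\mathbb C$, the solutions of (\ref{eig}) in ${\cal D}$ are given on each
hemisphere by (\ref{sol}), with a polynomial $f$ of degree less than
$\sigma s+{\rm Re}\,\kappa-1/2$. They form a space of dimension
\[
N({\rm Re}\,\kappa+s)+N({\rm Re}\,\kappa-s),\qquad
N(t):=\#\{d=0,1,2,\dots:\ d<t-\tfrac12\}.
\]
In particular, most classical states with parameter $\lambda$ exist if and only
if $|s|+{\rm Re}\,\kappa>1/2$, and then they realize all pairs of expectation
values.
\end{proposition}

For $V=c\cdot n$, the residue theorem gives $\kappa=-\ii(c_1+\ii c_2)/b_+$. For
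example, the pair $(K_1+\gamma n_2,K_2)$ with $\lambda=1$ has
$\kappa=\gamma/2$. For $\gamma>1$ it has most classical states even without spin.

\subsubsection{Two components of the centre-of-mass}

If $V=0$, then $\kappa=0$ and $G=0$. Only the hemisphere with $\tau=|s|$ can
contribute, and $N(|s|)=\lfloor|s|\rfloor$. There
\begin{equation}
\phi=\frac{|n_3|^{|s|-1}}{(1+|n_3|)^{|s|}}\,
f\Bigl(\frac{b_1n_2-b_2n_1}{|n_3|}\Bigr)\,
E\Bigl(\frac{n_1+\ii n_2}{1+|n_3|}\Bigr),\qquad\deg f\leq\lfloor|s|\rfloor-1,
\label{CC}
\end{equation}
while $\phi=0$ on the other hemisphere. If $f$ has degree $d$, then (\ref{CC})
is $|n_3|^{|s|-1-d}$ times a factor that is smooth on the closed hemisphere.
This factor has no zero on the equator, since $\omega$ and $E$ have none. We
obtain:

\begin{proposition}\label{P3}
Two non-parallel components of the centre-of-mass have most classical states if
and only if $|s|\geq1$. For any $\lambda\neq0$ and any expectation values, the
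solutions form the $\lfloor|s|\rfloor$-dimensional space (\ref{CC}). A solution
with $\deg f=d$ is of class $C^k$ on ${\cal S}$ precisely when $|s|-1-d>k$.
\end{proposition}

The simplest example can be checked without the preceding analysis. For
$s\geq1$, in the trivialization $\sigma=1$, let
\begin{equation}
\phi=\frac{\cos^{s-1}\theta}{(1+\cos\theta)^s}\quad(\theta<\pi/2),\qquad
\phi=0\quad(\theta\geq\pi/2). \label{ex}
\end{equation}
On functions of $\theta$, (\ref{JK}) and (\ref{conn}) give
$K_-=\ii e^{-\ii\varphi}(\cos\theta\,\partial_\theta+s\tan(\theta/2)-\sin\theta)$,
which annihilates (\ref{ex}). For $s\geq5/2$ this is a continuously
differentiable most classical state of $(C_1,C_2)$. After normalization,
$\Delta_\phi K_1\Delta_\phi K_2=s/2$.

Thus the no-go statement of \cite{Sz2} is true for $|s|\leq1/2$, even without
any regularity assumption, and it is true for $C^\infty$ wave functions. But it
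fails for every finite order of differentiability once the spin is large enough.
The argument in \cite[subsection 3.3.2]{Sz2} writes the solution as a known
factor times a function $\phi_0$ of a first integral. It then identifies the
asymptotic behaviour of $\phi_0$ at points on \emph{opposite} sides of the great
circle spanned by $\alpha$ and $\beta$. However, the first integral is constant
on this circle, and $\phi_0$ need not be the same function on the two sides. In
(\ref{CC}) it vanishes on one of them.

\subsubsection{Parallel directions}

It remains to consider $b=(0,0,b_0)$ with $b_0\neq0$. This is a direct extension
of the $(p,C)$ calculation of \cite{Sz2}. With $n_3=\tanh v$ and
$\phi=\psi\cosh v$, the operator $K_3$ is $\ii\partial_v$ on
$L_2(\dd v\,\dd\varphi)$. The solutions are
\[
\psi=f(\varphi)\exp\Bigl(\frac{\ii}{b_0}\int_0^v(V-\mu)\,\dd v'\Bigr).
\]
As $v\to\pm\infty$, $V$ tends exponentially fast to its values $V_\pm$ at the
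poles. This gives the following.

\begin{proposition}\label{P4}
For $b=(0,0,b_0)\neq0$, equation (\ref{eig}) has a non-zero solution if and only
if ${\rm Im}(V_-/b_0)<{\rm Im}(\mu/b_0)<{\rm Im}(V_+/b_0)$. The solutions are
then parameterized by an arbitrary $f\in L_2(S^1)$.
\end{proposition}

For one component of $p$ and one of $C$, with $\lambda>0$, this is the acute
angle condition of \cite{Sz2}. Obtuse angles correspond to $\lambda<0$, so only
the right angle is excluded.

\section{The least uncertainty of two centre-of-mass components}\label{S3}

Put $c_s=1/8$ for integer $s$, and $c_s=1/4$ for half-odd-integer $s$. For
$\ell>0$ and $y_1,y_2\in\mathbb R$ we shall estimate the quadratic form
\[
q_{\ell,y}[\phi]=\ell^2\|(K_1-y_1)\phi\|^2+\ell^{-2}\|(K_2-y_2)\phi\|^2 .
\]
We use the known restriction of the principal series of $SL(2,\mathbb C)$ to
$SU(1,1)$ (see \cite{ST} and \cite[eq.~(19)]{CH}):
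\begin{equation}
{\cal H}_s\simeq\bigoplus_{\pm}\Bigl(\,
\bigoplus_{k=|s|,|s|-1,\dots;\ k>1/2}D^\pm_k\ \oplus
\int_0^\infty\pi_\rho\,\dd\rho\Bigr). \label{dec}
\end{equation}
On the discrete series $D_k^\pm$ we have $\pm J_3\geq k\geq1$. The continuous
series $\pi_\rho$ \cite{Ba} acts on the functions with
$f(\vartheta+2\pi)=(-1)^{2s}f(\vartheta)$ in $L_2([0,2\pi])$ by
\[
J_3=T(1),\quad K_1=T(\cos),\quad K_2=T(\sin),\qquad
T(v)=-\ii\bigl(v\,\partial_\vartheta+\tfrac12v'\bigr)+\rho v' .
\]
The form $q_{\ell,y}$ is additive over (\ref{dec}), and almost all components of
a vector in ${\cal D}$ are $C^1$-vectors. In any of these representations,
(\ref{rob}) and the Cauchy--Schwarz inequality give
\begin{equation}
q_{\ell,y}[\phi]\geq|\langle\phi,J_3\phi\rangle|. \label{qJ}
\end{equation}
On the discrete series this is at least $\|\phi\|^2$, so the real problem is the
continuous series.

\subsection{The estimate in the continuous series}

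Define $h(\vartheta)>0$ and a new angle $t$ by
$(\ell\cos\vartheta,\ell^{-1}\sin\vartheta)=he$, where $e=(\cos t,\sin t)$. Let
$e^\perp=(-\sin t,\cos t)$ and $Y=(\ell y_1,\ell^{-1}y_2)$. Then
\[
\frac{\dd t}{\dd\vartheta}=\frac1{h^2},\qquad(he)'=h'e+\frac{e^\perp}h,\qquad
H(t):=\frac1h=\sqrt{\ell^{-2}\cos^2t+\ell^2\sin^2t}.
\]
The components of the pair $(\ell(K_1-y_1)f,\ \ell^{-1}(K_2-y_2)f)$ along $e$
and $e^\perp$ are, respectively,
\[
-\ii\bigl(hf'+\tfrac12h'f\bigr)+(\rho h'-Y\cdot e)f,\qquad
\bigl((\rho-\tfrac{\ii}2)H-Y\cdot e^\perp\bigr)f .
\]
Substitute $f=h^{-1/2}e^{\ii\chi}g$, where $\chi'=(Y\cdot e-\rho h')/h$. The
phase $\chi$ is periodic, because $Y\cdot e/h$ changes sign under
$\vartheta\mapsto\vartheta+\pi$ and $h'/h$ is the derivative of a periodic
function. So $g$ has the same periodicity as $f$, and the first component
becomes $-\ii h^{1/2}e^{\ii\chi}g'$. Denoting $\dd/\dd t$ by a dot, we obtain
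$\|f\|^2=\int_0^{2\pi}|g|^2\dd t/H$ and
\begin{equation}
q_{\ell,y}[f]=Q[g]+\int_0^{2\pi}(\rho H-Y\cdot e^\perp)^2\frac{|g|^2}H\dd t,
\qquad Q[g]:=\int_0^{2\pi}H\bigl(|\dot g|^2+\tfrac14|g|^2\bigr)\dd t .
\label{key}
\end{equation}

Let $\Lambda(\ell)$ be the infimum of $q_{\ell,0}[f]/\|f\|^2$ in $\pi_0$. By
(\ref{key}), it is the infimum of $Q[g]$ subject to $\int|g|^2\dd t/H=1$. For
$\rho\neq0$, the function $\rho H-Y\cdot e^\perp$ is real analytic and has a
non-zero mean, so it has only finitely many zeros. Hence
\begin{equation}
q_{\ell,y}[f]>\Lambda(\ell)\|f\|^2\qquad\hbox{in }\pi_\rho,\quad\rho\neq0,\quad
f\neq0. \label{strict}
\end{equation}

We claim that $\Lambda(\ell)\geq2c_s$ for every $\ell$. For integer $s$ this is
the Lemma in the Appendix. For half-odd-integer $s$, note that in $\pi_0$
\begin{equation}
K_\pm e^{\ii m\vartheta}=(m\pm\tfrac12)e^{\ii(m\pm1)\vartheta}. \label{ladder}
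\end{equation}
The orthogonal subspaces $m\geq1/2$ and $m\leq-1/2$ are thus invariant, and
(\ref{qJ}) gives $q_{\ell,0}[f]\geq\frac12\|f\|^2$ on each of them. This proves
the claim.

Combining (\ref{dec}), (\ref{qJ}) and (\ref{strict}), we find for every
normalized $\phi\in{\cal D}$ that
\begin{equation}
q_{\ell,y}[\phi]>2c_s,\qquad\hbox{and}\qquad
q_{\ell,y}[\phi]>\Lambda(\ell)\quad\hbox{if }|s|\leq\tfrac12 . \label{main}
\end{equation}
The second statement holds because (\ref{dec}) has no discrete part when
$|s|\leq1/2$.

\subsection{The states that approach the bound}\label{S32}

Let $f\neq0$ be a smooth vector of $\pi_0$, and let $\zeta(r)$ be smooth, zero
for $r\leq1$ and one for $r\geq2$. On ${\cal S}_+$ put
\[
\psi_\epsilon[f]=\zeta(r)\,r^{-1/2-\epsilon}e^{-\ii s\varphi}f(\varphi-\pi/2),
\qquad0<\epsilon<1,
\]
and extend it by zero to ${\cal S}_-$. This is single valued, belongs to
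${\cal D}$, and has squared norm $\|f\|^2/(2\epsilon)+O(1)$. Writing (\ref{Kx})
in polar coordinates and using $x_0=r+O(r^{-1})$, we find
\[
K_a\psi_\epsilon[f]=\psi_\epsilon[K_af]
+O\bigl((\epsilon+r^{-1})r^{-1/2-\epsilon}\bigr).
\]
Here $K_af$ is taken in $\pi_0$; the leading terms containing $s$ cancel. The
remainder is supported in $r\geq1$, and its norm stays bounded as
$\epsilon\to0$. Therefore the first and second moments of $K_1,K_2$ in the
normalized state $\psi_\epsilon[f]$ tend to their values in the normalized state
$f$.

Take $f=e^{\ii m\vartheta}$, with $m=0$ for integer and $m=1/2$ for
half-odd-integer $s$. By (\ref{ladder}), the expectation values of $K_1,K_2$
vanish, and their covariance matrix is $\frac18+\frac12m^2=c_s$ times the
identity.

\subsection{The uncertainty relation}

Let $\alpha,\beta$ be non-parallel unit vectors in the $(1,2)$-plane, and let
$\phi\in{\cal D}$ be normalized. Rotate the axes in this plane so that the
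symmetrized covariance matrix $\Sigma$ of $K_1,K_2$ is diagonal. Taking
$y_a=\langle K_a\rangle_\phi$ in (\ref{main}) gives
$\ell^2\Sigma_{11}+\ell^{-2}\Sigma_{22}>2c_s$ for all $\ell>0$. Hence both
variances are positive, and minimizing over $\ell$ gives $\det\Sigma>c_s^2$. The
covariance matrix of $\alpha\cdot K,\beta\cdot K$ has determinant
$|\alpha\times\beta|^2\det\Sigma$. By subsection \ref{S32}, $c_s^2$ is the
infimum of $\det\Sigma$, and it is approached by states in which $\Sigma$ tends
to a multiple of the identity.

Next let $|s|\leq1/2$, write
$U(\phi)=\Delta_\phi(\alpha\cdot K)\Delta_\phi(\beta\cdot K)$, and put
$\lambda=\Delta_\phi(\alpha\cdot K)/\Delta_\phi(\beta\cdot K)$. In suitably
rotated axes, the matrix $\alpha\otimes\alpha+\lambda^2\beta\otimes\beta$ equals
$\lambda|\alpha\times\beta|\,{\rm diag}(\ell^2,\ell^{-2})$ for some $\ell$. With
$y_a=\langle K_a\rangle_\phi$, (\ref{main}) yields
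\[
2U(\phi)=|\alpha\times\beta|\,q_{\ell,y}[\phi]>|\alpha\times\beta|\,\Lambda(\ell).
\]
On the other hand, the inequality of the arithmetic and geometric means gives
$2U(\phi')\leq|\alpha\times\beta|\,q_{\ell,0}[\phi']$ for every normalized
$\phi'\in{\cal D}$. By subsection \ref{S32}, $q_{\ell,0}[\phi']$ can be brought
arbitrarily close to $\Lambda(\ell)$. So some $\phi'$ has $U(\phi')<U(\phi)$.
Restoring the units, we arrive at the following result, in which
$C(\alpha)=\alpha\cdot C$.

\begin{proposition}\label{P5}
For non-parallel unit vectors $\alpha,\beta$, every state with finite variances
satisfies
\[
\bigl(\Delta_\phi C(\alpha)\bigr)^2\bigl(\Delta_\phi C(\beta)\bigr)^2
-{\rm Cov}_\phi\bigl(C(\alpha),C(\beta)\bigr)^2
>\bigl(c_s\hbar^2P^2|\alpha\times\beta|\bigr)^2,
\]
where $c_s=1/8$ for integer and $c_s=1/4$ for half-odd-integer $s$. The constant
is optimal for every $s,\alpha,\beta$. For orthogonal directions,
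\[
\inf_\phi\Delta_\phi C(\alpha)\,\Delta_\phi C(\beta)=c_s\hbar^2P^2,
\]
and the infimum is not attained. If $|s|\leq1/2$, then the product of the
uncertainties has no minimizer for any angle between $\alpha$ and $\beta$.
\end{proposition}

Since (\ref{main}) holds for every vector with the same $\ell$ and $y$, the
inequality extends to mixed states of finite variances.

\section{Summary and conclusions}\label{S4}

Propositions \ref{P1}--\ref{P4} classify the most classical states of all pairs
in the $(p,J)$ and $(p,C)$ systems, and they include the four cases of
\cite{Sz2}. In the $(p,J)$ system the existence of these states does not depend
on the spin. For two centre-of-mass components the spin decides: the threshold
is $|s|=1$, and above it all expectation values occur. The corresponding states
have their momenta entirely on one side of the plane of the two components. The
side is selected by the sign of $\lambda s$.

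For $|s|\leq1/2$, two centre-of-mass components have neither most classical
states nor states of minimal uncertainty, which answers the question left in
\cite{Sz2}. Nevertheless, their uncertainties cannot both be small. Two
orthogonal components of the centre-of-mass position $C/P^2$ have an uncertainty
product larger than $c_s(\hbar/P)^2$, even when the expectation value of their
commutator vanishes. This least area does not grow with the spin. It is
approached by states whose momenta concentrate towards the plane of the two
components.

We have not treated pairs in which both $J$ and $C$ occur. Nor have we evaluated
the infimum of the plain product of the uncertainties for non-orthogonal
directions; there our constant is sharp for the covariance determinant.

\appendix
\section{Appendix: an inequality on the circle}

\begin{lemma*}
Let $H^2=\ell_1^2\cos^2t+\ell_2^2\sin^2t$ with $H,\ell_1,\ell_2>0$ and
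$\ell_1\ell_2=1$. Then every $2\pi$-periodic $g$ with a square integrable
derivative satisfies
\[
\int_0^{2\pi}H\bigl(|\dot g|^2+\tfrac14|g|^2\bigr)\dd t\geq
\frac14\int_0^{2\pi}\frac{|g|^2}H\,\dd t .
\]
\end{lemma*}

\begin{proof}
Put $u=\frac14(\ell_1-\ell_2)\sin t\cos t$. By integration by parts, the
difference of the two sides is
\[
\int_0^{2\pi}H\Bigl|\dot g-\frac uHg\Bigr|^2\dd t+
\int_0^{2\pi}\Bigl(\frac{H^2-1}4-H\dot u-u^2\Bigr)\frac{|g|^2}H\,\dd t .
\]
Let $L=\ell_1+\ell_2$ and $W=(\ell_1-H)(H-\ell_2)=LH-H^2-1$. Since $H$ lies
between $\ell_1$ and $\ell_2$, we have $W\geq0$. From the definition of $H$,
\[
\dot u=\frac{2H^2-L^2+2}{4L},\qquad
u^2=\frac{W(\ell_1+H)(\ell_2+H)}{16L^2}.
\]
The first formula gives $\frac14(H^2-1)-H\dot u=W(2H+L)/(4L)$. Hence
\[
\frac{H^2-1}4-H\dot u-u^2=\frac W{16L^2}
\Bigl(4L(2H+L)-(\ell_1+H)(\ell_2+H)\Bigr).
\]
This is non-negative, because $\ell_1,\ell_2,H<L$ imply
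$(\ell_1+H)(\ell_2+H)<4L^2$.
\end{proof}

\end{document}
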